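\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\e}{\varepsilon}
\newcommand{\sym}{\operatorname{sym}}
\numberwithin{equation}{section}

\title{\Large Conditional Pair Correlation of Lattice Points on Spheres\\ at the Scale of the Mean Spacing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assuming the Generalized Riemann Hypothesis, we show that the integer points on two spheres $|x|^2=n_1$ and $|x|^2=n_2$ have Poisson cross-correlation at the scale of their mean spacing, and slightly below it. This holds for every pair of distinct squarefree $n_1,n_2\not\equiv 7\pmod 8$, as the larger one tends to infinity. It gives the pair correlation law predicted by Bourgain, Rudnick and Sarnak for every union of $H$ such spheres of radius about $\sqrt n$, where $(\log\log n)^3\le H\le(\log n)^{1/4-\e}$. For a single sphere with $N$ points we prove that the covering radius is $o(N^{-1/4})$, and that $n=x^2+y^2+z^2$ is soluble with $z=o(n^{1/3})$. The proofs bound fractional moments of Weyl sums by the method of \cite{Sou09} and \cite{Har13}.
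\end{abstract}

\section{Introduction}

\subsection{Main Results}
Call a positive integer $n$ \emph{admissible} if it is squarefree and $n\not\equiv7\pmod 8$. For such $n$ put
\[
\cE_n=\{x/\sqrt n:\ x\in\Z^3,\ |x|^2=n\}\subset S^2,\qquad N_n=\#\cE_n .
\]
By the formulas of Gauss and Dirichlet,
\begin{equation}\label{eqn: gauss}
N_n\asymp \sqrt n\,L(1,\chi_n),
\end{equation}
where $\chi_n$ is the character of $\Q(\sqrt{-n})$. Duke \cite{Duk88} and Golubeva and Fomenko \cite{GolFom90} proved that $\cE_n$ becomes equidistributed as $n\to\infty$.

We study these sets at distances comparable to the gaps between their points. Let $d$ be the geodesic distance on $S^2$, let $\cC(w,r)$ be the closed cap of centre $w$ and radius $r$, and let $\sigma(r)=\sin^2(r/2)$ be its normalized area. For finite sets $\cX,\cY\subset S^2$, Ripley's functions are
\[
K(\cX,\cY;r)=\#\{(x,y)\in\cX\times\cY: d(x,y)\le r\},\qquad K(\cX;r)=K(\cX,\cX;r)-\#\cX .
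\]
Our main result evaluates the first of them for any two spheres.

\begin{thm}\label{thm: main}
Assume GRH. Let $n_1\ne n_2$ be admissible, with $n=\max(n_1,n_2)$ sufficiently large, and let $0<r\le\pi/2$. Put
\[
\mu=N_{n_1}N_{n_2}\,\sigma(r),\qquad E=\sqrt{N_{n_1}N_{n_2}}\ \frac{(\log\log n)^2}{(\log n)^{1/4}} .
\]
Then, with an absolute implied constant,
\[
K(\cE_{n_1},\cE_{n_2};r)=\mu+O\big(E+E^{2/3}\mu^{1/3}\big).
\]
\end{thm}

The main term is the expected count for independent uniform points. It dominates as soon as $\sigma(r)\sqrt{N_{n_1}N_{n_2}}\ge(\log n)^{-1/4+\e}$. For spheres of similar size, this includes caps whose expected number of points is bounded, or even tends slowly to zero.

Bourgain, Rudnick and Sarnak \cite[\S1.2]{BRS17} conjectured that
\begin{equation}\label{eqn: conj}
K(\cE_n;r)\sim N_n^2\,\sigma(r)\qquad\text{for } r\ge N_n^{-1+\e}.
\end{equation}
At the mean spacing $r\asymp N_n^{-1/2}$, this says that the pair correlation is Poisson. They announced a result for almost all $n$. For every admissible $n$ they proved, under GRH, the upper bound
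\begin{equation}\label{eqn: BRS}
K(\cE_n;r)\ll_\e N_n^2\,\sigma(r)\qquad (N_n^{-1+\e}\le r\le \pi/2).
\end{equation}
They also bounded the variance of the number of points in a random cap up to a factor $n^\e$, under the Lindel\"of Hypothesis. Shubin \cite{Shu23} removed this factor under GRH. Humphries and Radziwi\l\l\ \cite{HumRad22} found an unconditional asymptotic formula for the variance in certain very thin annuli.

Shubin's moment bound and the Cauchy--Schwarz inequality lead to Theorem \ref{thm: main} with $\sqrt{N_{n_1}N_{n_2}}$ in place of $E$. At the mean spacing, that error is as large as the main term. We know of no earlier asymptotic formula at this scale that is valid for all squarefree integers. The logarithmic saving in $E$ supplies one, and it yields the Poisson law for every short union of spheres.

\begin{cor}\label{cor: union}
Assume GRH and fix $0<\e<1/4$. Let $\mathcal S$ be any set of $H$ admissible integers in $[n,2n]$, where
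\[
(\log\log n)^3\le H\le(\log n)^{1/4-\e}.
\]
Put $\cE=\bigcup_{m\in\mathcal S}\cE_m$ and $\cN=\#\cE$. Then, as $n\to\infty$,
\[
K(\cE;r)\sim \cN^2\sigma(r),
\]
uniformly in $\mathcal S$ and in $r\le\pi/2$ with $\cN\sigma(r)\ge(\log n)^{-\e/2}$. In particular, for every $s>0$,
\[
\frac1\cN\,\#\Big\{(x,y)\in\cE^2:\ x\ne y,\ \sigma(d(x,y))\le \frac s\cN\Big\}\longrightarrow s .
\]
\end{cor}

For example, $\mathcal S$ may consist of any $H$ consecutive admissible integers; there is no exceptional set. We do not prove \eqref{eqn: conj} itself, which is the case $H=1$. Our saving comes from the difference between two quadratic characters, and it disappears when $n_1=n_2$.

The method does give new information on a single sphere, uniformly in the position of the cap.

\begin{thm}\label{thm: caps}
Assume GRH. Let $n$ be admissible and sufficiently large, $w\in S^2$ and $0<r\le\pi/2$. Put
\[
\mu=N_n\sigma(r),\qquad E'=\sqrt{N_n}\ \frac{\log\log n}{(\log n)^{1/16}} .
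\]
Then, with an absolute implied constant,
\[
\#\big(\cE_n\cap\cC(w,r)\big)=\mu+O\big(E'+E'^{\,2/3}\mu^{1/3}\big).
\]
\end{thm}

The Lindel\"of Hypothesis gives equidistribution in every cap of area at least $N_n^{-1/2+\e}$, see \cite{HumRad22}. Theorem \ref{thm: caps} reaches areas that are $o(N_n^{-1/2})$. Consequences for the covering radius and for Linnik's microsquare problem are given in Section \ref{sect: applications}.

\subsection{Reduction to Weyl Sums}
Identify $S^2$ with the pure quaternions of norm one, and give it the uniform probability measure. Let $\mathcal O$ be the Hurwitz order. For odd $\ell$, it has $24\sum_{d\mid\ell}d$ elements of norm $\ell$, and the Hecke operator is
\[
T_\ell\phi(x)=\frac1{24\sqrt\ell}\sum_{\gamma\in\mathcal O,\ |\gamma|^2=\ell}\phi(\gamma x\gamma^{-1}).
\]
It vanishes on the orthogonal complement of the $\mathcal O^\times$-invariant functions. Let $\cB_m$ be a real orthonormal basis of the $\mathcal O^\times$-invariant spherical harmonics of degree $m$, chosen so that $T_\ell\phi=\lambda_\phi(\ell)\phi$. For $m\ge1$, each $\phi\in\cB_m$ has the same eigenvalues as a holomorphic newform $f_\phi$ of level $2$ and weight $2m+2$. In particular $|\lambda_\phi(p)|\le2$ by Deligne's theorem, and
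\begin{equation}\label{eqn: hecke}
\lambda_\phi(a)\lambda_\phi(b)=\sum_{d\mid(a,b)}\lambda_\phi(ab/d^2)\qquad(a,b\text{ odd}).
\end{equation}
By Waldspurger's formula, the Weyl sums $W_n(\phi)=\sum_{x\in\cE_n}\phi(x)$ satisfy
\begin{equation}\label{eqn: waldspurger}
W_n(\phi)^2\ll\sqrt n\ \frac{|L(\frac12,f_\phi)\,L(\frac12,f_\phi\otimes\chi_n)|}{L(1,\sym^2f_\phi)}
\end{equation}
for all admissible $n$ and all $m\ge1$, with an absolute constant. For these facts see \cite{BSS03}, \cite{BRS17} and \cite[\S\S1 and 3]{Shu23}. Both theorems follow from the next estimate.

\begin{prop}\label{prop: weyl}
Assume GRH. Let $n$ be admissible and sufficiently large, and let $n^{1/25}\le M\le n^2$. For every admissible $n'<n$ and every $w\in S^2$,
\begin{align}
\sum_{1\le m\le M}\sum_{\phi\in\cB_m}|W_n(\phi)W_{n'}(\phi)|&\ll M^2\sqrt{N_nN_{n'}}\ \frac{(\log\log n)^2}{(\log n)^{1/4}},\label{eqn: two}\\
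\sum_{1\le m\le M}\sum_{\phi\in\cB_m}|W_n(\phi)\,\phi(w)|&\ll M^2\sqrt{N_n}\ \frac{\log\log n}{(\log n)^{1/16}}.\label{eqn: one}
\end{align}
\end{prop}

\begin{proof}[Proof of Theorems \ref{thm: main} and \ref{thm: caps}]
Take $\cX=\cE_n$, and take $\cY=\cE_{n'}$ with $n'=\min(n_1,n_2)$, or $\cY=\{w\}$. Let $P_m$ be the Legendre polynomial. Since $\cE_n$ is $\mathcal O^\times$-invariant, the addition theorem gives
\begin{equation}\label{eqn: Am}
A_m:=(2m+1)\sum_{x\in\cX}\sum_{y\in\cY}P_m(x\cdot y)=\sum_{\phi\in\cB_m}W_n(\phi)\sum_{y\in\cY}\phi(y).
\end{equation}
We apply the smoothing Lemma \ref{lem: smoothing}. Its parameter $R$ is $N_nN_{n'}/E$ in the first case and $N_n/E'$ in the second. In both cases $n^{1/4-o(1)}\le R\le n^{1/2+o(1)}$, so $[R^{1/6},R^2]\subset[n^{1/25},n^2]$. The hypothesis of the lemma is therefore given by Proposition \ref{prop: weyl}.
\end{proof}

Here is the heuristic behind the proposition. As $\phi$ varies, $\log W_n(\phi)^2$ resembles a random walk with steps $(1+\chi_n(p))\lambda_\phi(p)/\sqrt p$. The mean of $W_n^2$ comes from those $\phi$ for which $\lambda_\phi(p)$ has the drift $(1+\chi_n(p))/\sqrt p$. The drifts for $n$ and $n'$ differ at half of the primes. Hence the two Weyl sums should be large on nearly disjoint sets of harmonics.

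Savings of this kind were used by Lester and Radziwi\l\l\ \cite{LesRad20}, Blomer and Brumley \cite{BloBru24} and Huang \cite{Hua24}, among others. The closest result is due to Chatzakos, Cherubini, Lester and Risager \cite{CCLR25}, who gain a power of a logarithm in the hyperbolic circle problem for two fixed Heegner points of different discriminants. Their argument, like that of \cite{BBR26}, starts from asymptotic formulas for twisted first moments. Here the discriminants are as large as $M^{25}$, and the corresponding formula for $W_n^2$ is essentially the open variance conjecture of \cite{BRS17}.

We therefore use upper bounds only. Following Harper \cite{Har13}, we stop the walk just before its first unusually large increment and apply a pointwise bound of that length. The decomposition is arranged by decreasing good events, as in \cite{ArgBouRad20, ArgBaiRob26}. All our polynomials in the $\lambda_\phi(p)$ have nonnegative coefficients, so one-sided bounds for averages of Hecke eigenvalues suffice. This is what lets us insert the weight $\phi(w)^2$ for an arbitrary $w$.

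\medskip
\noindent{\bf Notation}.
GRH is the Riemann Hypothesis for Dirichlet $L$-functions and for $L(s,f)$, $L(s,f\otimes\chi_n)$ and $L(s,\sym^2f)$, where $f$ runs over the holomorphic newforms of level $2$. Implied constants are absolute unless a subscript is shown. From now on, $p$ is an odd prime and $\ell$ is an odd positive integer. We view $\lambda(\ell)$ as the function $\phi\mapsto\lambda_\phi(\ell)$ on $\cB=\bigcup_{m\ge1}\cB_m$. For a measure $\nu$ on $\cB$, we write $\nu(Y)=\int Y\,{\rm d}\nu$. Finally,
\[
\omega_x(t)=t^{-1/(2\log x)}\,\frac{\log(x/t)}{\log x}\in[0,1]\qquad(1\le t\le x).
\]

\section{Proof of Proposition \ref{prop: weyl}}

\subsection{A Pointwise Bound}
We use two standard consequences of GRH. Let $L(s,\pi)$ be an entire $L$-function from the list above, of analytic conductor $O(n^{10})$. Write $p^{-ks}b_\pi(p^k)/k$ for the terms of $\log L(s,\pi)$.

The first is Littlewood's approximation
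\begin{equation}\label{eqn: littlewood}
\log L(1,\pi)=\sum_{p\le y}\frac{b_\pi(p)}p+O(1)\qquad\big(y\ge(\log n)^{1/10}\big).
\end{equation}
For $y\ge(\log n)^3$ this follows from \cite[Theorem 5.15]{IwaKow04} by partial summation. The primes between $(\log n)^{1/10}$ and $(\log n)^3$ contribute $O(1)$ by Mertens's theorem. The formula also holds for imprimitive nonprincipal characters of modulus $O(n^{10})$, since the prime factors of the modulus above $(\log n)^3$ contribute $O(1)$. Thus every real nonprincipal $\chi$ of such modulus satisfies
\begin{equation}\label{eqn: L1}
(\log\log n)^{-1}\ll L(1,\chi)\ll\log\log n .
\end{equation}

The second is Soundararajan's inequality \cite{Sou09}, in the general form of Chandee \cite[Theorem 2.1]{Cha09} with her parameter $\lambda$ equal to $1/2$. For $\pi=f$ or $f\otimes\chi_{n'}$,
\begin{equation}\label{eqn: chandee}
\log|L(\tfrac12,\pi)|\le\sum_{p^k\le x}\frac{b_\pi(p^k)}{k\,p^{k/2}}\,\omega_x(p^k)+O\Big(\frac{\log n}{\log x}\Big)\qquad(e^2\le x\le n).
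\end{equation}
In both formulas the prime $2$ has been absorbed in the error term.

\begin{lem}\label{lem: pointwise}
Assume GRH. Let $n$ be large and $X=n^{1/100}$. For admissible $n'\le n$, put
\[
Z_{n'}(\phi)=\frac{W_{n'}(\phi)^2}{\sqrt{n'}\,\log\log n}.
\]
There is an absolute constant $B$ such that, for $\phi\in\cB_m$ with $1\le m\le n^2$, and for $(\log X)^{1/3}\le x\le X$,
\[
Z_{n'}(\phi)\le\frac1{\log x}\exp\Big(\sum_{p\le x}\frac{(1+\chi_{n'}(p))\,\omega_x(p)\lambda_\phi(p)}{\sqrt p}+B\,\frac{\log X}{\log x}\Big).
\]
\end{lem}

\begin{proof}
Add the inequalities \eqref{eqn: chandee} for $f_\phi$ and $f_\phi\otimes\chi_{n'}$. The terms with $k=1$ give the sum in the statement, and those with $k\ge3$ give $O(1)$. Since $\lambda_\phi(p^2)-1=\lambda_\phi(p)^2-2\ge-2$, the terms with $k=2$ give
\[
\sum_{p\le\sqrt x}\frac{(1+\chi_{n'}(p)^2)(\lambda_\phi(p^2)-1)}{2p}\,\omega_x(p^2)
\le\sum_{p\le\sqrt x}\frac{\lambda_\phi(p^2)-1}{p}\,\omega_x(p^2)+\sum_{p\mid n'}\frac1p .
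\]
The last sum is at most $\log\log\log n+O(1)$. As $1-\omega_x(p^2)\ll\log p/\log x$, removing the weight from the preceding sum costs $O(1)$. By \eqref{eqn: littlewood} and Mertens's theorem, that sum equals
\[
\log L(1,\sym^2f_\phi)-\log\log x+O(1).
\]
Inserting these bounds in \eqref{eqn: waldspurger} cancels the symmetric square and proves the lemma.
\end{proof}

\subsection{The Barrier Estimate}
The next lemma turns a family of pointwise bounds into a mean value bound.

\begin{lem}\label{lem: barrier}
Let $B\ge1$, and let $X$ be sufficiently large in terms of $B$. Let $\rho$ be multiplicative with $0\le\rho(p^k)\le k+1$. Let $\nu$ be a finite positive measure on $\cB$ such that
\begin{equation}\label{eqn: H1}
\nu(\lambda(\ell))\le B\,\frac{\rho(\ell)}{\sqrt\ell}\qquad(\ell\le X).
\end{equation}
Let $0\le\theta\le1$ and $0\le a(p)\le2$. Suppose that $Y:\cB\to[0,\infty)$ satisfies
\begin{equation}\label{eqn: H2}
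Y\le(\log x)^{-\theta}\exp\Big(\sum_{p\le x}\frac{a(p)\,\omega_x(p)\lambda(p)}{\sqrt p}+B\,\frac{\log X}{\log x}\Big)
\end{equation}
for all $(\log X)^{1/3}\le x\le X$. Then
\[
\nu(Y)\ll_B(\log X)^{-\theta}\,\Pi,\qquad\text{where}\quad\Pi=\exp\Big(\sum_{p\le X}\frac{\frac12a(p)^2+a(p)\rho(p)}p\Big).
\]
\end{lem}

\begin{proof}
\emph{Step 1: comparison with a product.}
Regard the $\lambda(p)$ as indeterminates. The $\lambda(\ell)$, defined through \eqref{eqn: hecke}, form a basis of the polynomial ring. Let $\cM$ be the linear functional with $\cM(\lambda(\ell))=\rho(\ell)/\sqrt\ell$. It is multiplicative on polynomials in disjoint sets of primes.

By \eqref{eqn: hecke}, a monomial $\lambda(p_1)\cdots\lambda(p_k)$ is a nonnegative combination of the $\lambda(\ell)$ with $\ell\mid p_1\cdots p_k$. We call $p_1\cdots p_k$ its length. So $\cM$ is nonnegative on monomials. It extends termwise to power series with nonnegative coefficients, and it is increasing in each coefficient. If a polynomial $F$ has nonnegative coefficients and all its monomials have length at most $X$, then \eqref{eqn: H1} gives
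\begin{equation}\label{eqn: compare}
\nu(F)\le B\,\cM(F).
\end{equation}

We have $\cM(\lambda(p))=\rho(p)/\sqrt p$ and $\cM(\lambda(p)^2)\le1+3/p$. Moreover $\cM(\lambda(p^k))\le k+1$, which is the value of $\lambda(p^k)$ at $\lambda(p)=2$. Hence $\cM(\lambda(p)^k)\le2^k$. It follows that
\begin{equation}\label{eqn: mgf1}
\cM\big(e^{a(p)\lambda(p)/\sqrt p}\big)\le\exp\Big(\frac{\frac12a(p)^2+a(p)\rho(p)}p+O(p^{-3/2})\Big).
\end{equation}
Using $e^u-u\le e^{u^2}$, we also get for every $t\ge0$
\begin{equation}\label{eqn: mgf2}
\cM\big(e^{t\lambda(p)}\big)\le e^{2t}-2t+\frac{2t}{\sqrt p}\le\exp\Big(4t^2+\frac{2t}{\sqrt p}\Big).
\end{equation}

\emph{Step 2: the good events.}
Fix $\beta=\beta(B)>0$ so small that
\begin{equation}\label{eqn: beta}
60\beta^{1/4}\le\tfrac12,\qquad e^{40}\beta^{1/2}\le e^{-8(eB+3)} .
\end{equation}
Let $J$ be the least integer with $X^{\beta e^{1-J}}\le\log X$. Put $x_0=2$ and, for $1\le j\le J$,
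\[
\beta_j=\beta e^{j-J},\qquad x_j=X^{\beta_j},\qquad c_j=\beta_j^{-3/4}.
\]
Then $(\log X)^{1/e}<x_1\le\log X$, so \eqref{eqn: H2} applies with $x=x_j$ for every $j\ge1$. For $1\le i\le j\le J$, define the increments
\[
S_i^{(j)}=\sum_{x_{i-1}<p\le x_i}\frac{a(p)\,\omega_{x_j}(p)\lambda(p)}{\sqrt p}.
\]
Set $G_0=\cB$ and
\[
G_i=G_{i-1}\cap\big\{|S_i^{(j)}|\le c_i\ \text{ for all } i\le j\le J\big\}.
\]
Deligne's bound gives $|S_1^{(j)}|\le8\sqrt{\log X}$, whereas $c_1\ge(\log X/\log\log X)^{3/4}$. Therefore $G_1=\cB$, and
\begin{equation}\label{eqn: split}
\nu(Y)=\nu(Y\mathbf 1_{G_J})+\sum_{j=1}^{J-1}\nu\big(Y\mathbf 1_{G_j\setminus G_{j+1}}\big).
\end{equation}

\emph{Step 3: a polynomial majorant.}
As in \cite{RadSou15}, we use the truncated exponential $e_D(t)=\sum_{k\le D}t^k/k!$, which is positive on $\R$ when $D$ is even. For $|t|\le D/10$, Taylor's theorem gives
\[
|1-e^{-t}e_D(t)|\le e^{D/5}(e/10)^D\le2^{-D}.
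\]
Let $D_i=2\lceil5c_i\rceil$ and $F_j=\prod_{i\le j}e_{D_i}(S_i^{(j)})$. Since $\sum_i2^{-D_i}\le1/2$, the bound \eqref{eqn: H2} at $x=x_j$ shows that
\begin{equation}\label{eqn: majorant}
Y\mathbf 1_{G_j}\le2\beta_j^{-1}e^{B/\beta_j}(\log X)^{-\theta}F_j
\end{equation}
everywhere on $\cB$. The polynomial $F_j$ has nonnegative coefficients. Its monomials have length at most $X^{1/2}$, because
\[
\sum_i\beta_iD_i\le12\sum_i\beta_i^{1/4}\le60\beta^{1/4}\le\tfrac12 .
\]
Its coefficients are at most those of $\prod_{p\le x_j}e^{a(p)\lambda(p)/\sqrt p}$. So \eqref{eqn: mgf1} gives
\begin{equation}\label{eqn: MF}
\cM(F_j)\ll\Pi .
\end{equation}
By \eqref{eqn: compare}, \eqref{eqn: majorant} and \eqref{eqn: MF}, the first term of \eqref{eqn: split} is $\ll_B(\log X)^{-\theta}\Pi$.

\emph{Step 4: crossing a barrier.}
Let $1\le j<J$. Write $b=\beta_{j+1}$ and $q=\lfloor1/(4b)\rfloor$, so that $q\ge1/(8b)$. On $G_j\setminus G_{j+1}$ we have
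\begin{equation}\label{eqn: markov}
1\le\sum_{k=j+1}^J\big(S_{j+1}^{(k)}/c_{j+1}\big)^{2q}.
\end{equation}
There are at most $1/b$ terms in this sum. Mertens's theorem gives $\sum_{x_j<p\le x_{j+1}}1/p\le2$. Applying \eqref{eqn: mgf2} with $t\le2\sqrt{q/p}$, we find
\[
\cM\big(\exp(\sqrt q\,S_{j+1}^{(k)})\big)\le e^{40q}.
\]
Keeping only the term of degree $2q$, and using $4q\le 1/b$ and \eqref{eqn: beta}, we get
\[
\cM\Big(\big(S_{j+1}^{(k)}/c_{j+1}\big)^{2q}\Big)\le\frac{(2q)!\,e^{40q}}{q^q}\,b^{3q/2}\le\big(e^{40}b^{1/2}\big)^q\le e^{-(eB+3)/b}.
\]
The polynomial $F_j\cdot(S_{j+1}^{(k)})^{2q}$ takes nonnegative values and has nonnegative coefficients. Its monomials have length at most $X^{1/2+2qb}\le X$. Its two factors involve disjoint sets of primes. We multiply \eqref{eqn: majorant} by the right side of \eqref{eqn: markov}, and apply \eqref{eqn: compare} and \eqref{eqn: MF}. As $\beta_j=b/e$, the result is
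\[
\nu\big(Y\mathbf 1_{G_j\setminus G_{j+1}}\big)\ll_B\beta_{j+1}^{-2}\,e^{-3/\beta_{j+1}}\,(\log X)^{-\theta}\,\Pi .
\]
The numbers $1/\beta_{j+1}\ge1$ form a geometric progression of ratio $e$. So the sum over $j$ is $\ll_B(\log X)^{-\theta}\Pi$, which completes the proof.
\end{proof}

\subsection{Two Weyl Sums}
We prove \eqref{eqn: two}. Take $X=n^{1/100}$, so that $X^4\le M$. Let $\nu_0$ give mass $M^{-2}$ to each $\phi\in\cB$ of degree at most $M$. By Lemma \ref{lem: trace}, it satisfies \eqref{eqn: H1} with a function $\rho$ such that $\rho(p)=1/p$. In this subsection and the next, we set $Z_n$ and $Z_{n'}$ equal to zero in degrees above $M$.

By Lemma \ref{lem: pointwise}, the function $Y=(Z_nZ_{n'})^{1/2}$ satisfies \eqref{eqn: H2} with $\theta=1$ and $a=1+\frac12(\chi_n+\chi_{n'})$. At every prime,
\[
\tfrac12a^2\le\tfrac34+\tfrac12\chi_n+\tfrac12\chi_{n'}+\tfrac14\chi_n\chi_{n'} .
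\]
Since $n$ and $n'$ are distinct and squarefree, $\chi_n\chi_{n'}$ is nonprincipal. Lemma \ref{lem: barrier} and \eqref{eqn: littlewood} give
\[
\nu_0(Y)\ll(\log n)^{-1/4}\,L(1,\chi_n)^{1/2}L(1,\chi_{n'})^{1/2}L(1,\chi_n\chi_{n'})^{1/4}.
\]
The left side of \eqref{eqn: two} equals $M^2(nn')^{1/4}(\log\log n)\,\nu_0(Y)$. The claim follows from \eqref{eqn: gauss} and \eqref{eqn: L1}.

\subsection{A Weyl Sum and a Point}
We prove \eqref{eqn: one}. Let $\nu_w$ and $\psi$ be the measure and the character of Lemma \ref{lem: local}. Then $\nu_w$ satisfies \eqref{eqn: H1} with $\rho=1*\psi$. The conductor of $\psi$ is at most $4X<n$, so $\chi_n\psi$ is nonprincipal. Write
\[
Z_n^{1/2}|\phi(w)|=Z_n^{3/8}\cdot Z_n^{1/8}|\phi(w)| .
\]
By the Cauchy--Schwarz inequality, the left side of \eqref{eqn: one} is
\begin{equation}\label{eqn: CS}
\ll M^2n^{1/4}(\log\log n)^{1/2}\ \nu_0\big(Z_n^{3/4}\big)^{1/2}\,\nu_w\big(Z_n^{1/4}\big)^{1/2}.
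\end{equation}
For $0<\kappa\le1$, the function $Z_n^\kappa$ satisfies \eqref{eqn: H2} with $\theta=\kappa$ and $a=\kappa(1+\chi_n)$. Here $\frac12a^2\le\kappa^2(1+\chi_n)$. For $\nu_w$ we also have $a\rho=\kappa(1+\chi_n+\psi+\chi_n\psi)$ at primes. Lemma \ref{lem: barrier} and \eqref{eqn: littlewood} therefore give
\begin{align*}
\nu_0\big(Z_n^{3/4}\big)&\ll(\log n)^{-3/16}\,L(1,\chi_n)^{9/16},\\
\nu_w\big(Z_n^{1/4}\big)&\ll(\log n)^{1/16}\,L(1,\chi_n)^{5/16}L(1,\psi)^{1/4}L(1,\chi_n\psi)^{1/4}.
\end{align*}
By \eqref{eqn: gauss} and \eqref{eqn: L1}, the quantity \eqref{eqn: CS} is $\ll M^2\sqrt{N_n}\,(\log n)^{-1/16}(\log\log n)^{13/16}$. This completes the proof of Proposition \ref{prop: weyl}. \qed

\section{Applications}\label{sect: applications}

\subsection{Several Spheres}
\begin{proof}[Proof of Corollary \ref{cor: union}]
The sets $\cE_m$ are disjoint, since a common point of $\cE_m$ and $\cE_{m'}$ forces $mm'$ to be a square. So $\cN=\sum_{m\in\mathcal S}N_m$ and
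\[
K(\cE;r)=\sum_{m}K(\cE_m;r)+\sum_{m\ne m'}K(\cE_m,\cE_{m'};r).
\]
By \eqref{eqn: gauss} and \eqref{eqn: L1},
\[
\sum_mN_m^2\le\cN\max_mN_m\ll\cN^2\,\frac{(\log\log n)^2}H=o(\cN^2).
\]
We have $r\ge n^{-1/4-o(1)}$, so \eqref{eqn: BRS} applies. Hence the first sum in $K(\cE;r)$ is $o(\cN^2\sigma(r))$.

Apply Theorem \ref{thm: main} to each term of the second sum. The main terms add up to $(1+o(1))\cN^2\sigma(r)$. Since $(\sum_m\sqrt{N_m})^2\le H\cN$, the quantities $E$ add up to
\[
\ll H\cN\,\frac{(\log\log n)^2}{(\log n)^{1/4}}\le\cN^2\sigma(r)\,\frac{(\log\log n)^2}{(\log n)^{\e/2}} .
\]
By H\"older's inequality, the terms $E^{2/3}\mu^{1/3}$ then also add up to $o(\cN^2\sigma(r))$.
\end{proof}

The two spheres are uncorrelated at larger scales too. The conjectured variance of $\#(\cE_n\cap\cC(w,r))$ is $N_n\sigma(r)$, see \cite[\S1.4]{BRS17}. The covariance is negligible in comparison.

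\begin{cor}\label{cor: covariance}
In the setting of Theorem \ref{thm: main}, let $n^{-1}\le r\le n^{-1/25}$ and let $w$ be uniform on $S^2$. Then
\[
\operatorname{Cov}\Big(\#\big(\cE_{n_1}\cap\cC(w,r)\big),\ \#\big(\cE_{n_2}\cap\cC(w,r)\big)\Big)\ll\sigma(r)\sqrt{N_{n_1}N_{n_2}}\ \frac{(\log\log n)^2}{(\log n)^{1/4}} .
\]
\end{cor}

\begin{proof}
By Parseval's identity the covariance is $\sum_{m\ge1}h_r(m)^2A_m$, with $A_m$ from \eqref{eqn: Am} and $h_r$ from \eqref{eqn: cap}. By \eqref{eqn: two} and \eqref{eqn: cap}, the terms $m\le1/r$ contribute $O(r^2E)$. A dyadic block $m\asymp M$ with $1/r<M\le n^2$ contributes $O(rE/M)$, and these blocks add up to $O(r^2E)$. For $m>n^2$ we use $|A_m|\le(2m+1)N_{n_1}N_{n_2}$. This gives $O(rN_{n_1}N_{n_2}/n^2)=O(r^2E)$.
\end{proof}

\subsection{A Single Sphere}
The covering radius of $\cE_n$ is the least $r$ such that every cap $\cC(w,r)$ meets $\cE_n$. It is conjectured to be $N_n^{-1/2+o(1)}$, and the Lindel\"of Hypothesis bounds it by $N_n^{-1/4+\e}$, see \cite[\S1.5]{BRS17} and \cite{HumRad22}.

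\begin{cor}\label{cor: covering}
Assume GRH. For large admissible $n$, the covering radius of $\cE_n$ is
\[
\ll N_n^{-1/4}\,\frac{(\log\log n)^{1/2}}{(\log n)^{1/32}} .
\]
\end{cor}

\begin{proof}
In Theorem \ref{thm: caps}, choose $r$ so that $\mu$ is a large constant multiple of $E'$. The main term then exceeds the error for every $w$.
\end{proof}

Linnik conjectured that one of the three squares can be taken as small as $n^\e$. Humphries and Radziwi\l\l\ \cite{HumRad22} obtain a coordinate of size $n^{1/3+\e}$ from the Lindel\"of Hypothesis.

\begin{cor}\label{cor: micro}
Assume GRH. Every large admissible $n$ can be written as $x^2+y^2+z^2$ with integers $x,y,z$ and
\[
|z|\ll n^{1/3}\,\frac{(\log\log n)^2}{(\log n)^{1/6}} .
\]
\end{cor}

\begin{proof}
The set $\cE_1$ consists of the six signed coordinate vectors. For $0<\alpha<1$, Theorem \ref{thm: main} gives
\[
K(\cE_n,\cE_1;\tfrac\pi2)-K(\cE_n,\cE_1;\tfrac\pi2-\alpha)=3N_n\sin\alpha+O\big(E^{2/3}N_n^{1/3}\big).
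\]
This is positive when $\alpha$ is a large constant multiple of $(E/N_n)^{2/3}$. Some point of $\cE_n$ then has a coordinate of size at most $\alpha$. Multiply by $\sqrt n$ and use $N_n\gg\sqrt n/\log\log n$.
\end{proof}

\appendix
\section*{Appendix}
Both parts of the appendix are unconditional. They use the Legendre coefficients of a cap. For $0\le r\le\pi$ and $m\ge1$, these satisfy
\begin{equation}\label{eqn: cap}
h_r(m)=\frac12\int_{\cos r}^1P_m(t)\,{\rm d}t\ll\min\big(r^2,\ r^{1/2}m^{-3/2}\big),
\end{equation}
and $h_r(0)=\sigma(r)$. The first bound follows from $|P_m|\le1$. The second follows from $h_r(m)=\frac{\sin^2r}{4m}P_{m-1}^{(1,1)}(\cos r)$ and the bound $P_{m-1}^{(1,1)}(\cos r)\ll m^{-1/2}(\sin r)^{-3/2}$ for Jacobi polynomials \cite[Theorem 7.32.2]{Sze75}.

\section{Averages of Hecke Eigenvalues}

\begin{lem}\label{lem: trace}
Let $\rho$ be the multiplicative function with $\rho(p^k)=1$ for even $k$ and $\rho(p^k)=1/p$ for odd $k$. If $\ell^4\le M$, then
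\[
\frac1{M^2}\sum_{1\le m\le M}\sum_{\phi\in\cB_m}\lambda_\phi(\ell)\le\frac{3\rho(\ell)}{\sqrt\ell}.
\]
\end{lem}

\begin{proof}
The inner sum is the trace of $T_\ell$ on the harmonics of degree $m$. The real elements $\gamma=\pm\sqrt\ell$ occur only when $\ell$ is a square, and then they contribute $(2m+1)/(12\sqrt\ell)$.

Any other $\gamma$ has a pure part $v$ with $|v|\ge1/2$. It acts as a rotation through an angle $2\vartheta$, where $\sin\vartheta=|v|/\sqrt\ell$. The trace of this rotation is $\sin((2m+1)\vartheta)/\sin\vartheta$, which is at most $2\sqrt\ell$ in absolute value. So these elements contribute at most $2\sum_{d\mid\ell}d\le2\ell^2$.

The average is thus at most $\mathbf 1_{\ell=\square}/(4\sqrt\ell)+2\ell^2/M$. To finish, note that $\ell^2/M\le\ell^{-2}$, that $\rho(\ell)\ge1/\ell$, and that $\rho=1$ on squares.
\end{proof}

The next lemma rests on the fact that elements of small norm which almost fix a point must commute. This principle is familiar from the study of Hecke returns in \cite{BouLin03}.

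\begin{lem}\label{lem: local}
Let $w\in S^2$ and $1\le X<M/4$. There are a finite positive measure $\nu_w$ on $\cB$ and the character $\psi$ of an imaginary quadratic field, of conductor at most $4X$, with the following properties:
\begin{enumerate}
\item[(i)] $\nu_w(\{\phi\})\ge\phi(w)^2/(4M^2)$ for every $\phi\in\cB$ of degree at most $M$;
\item[(ii)] $\nu_w(\lambda(\ell))\le C\,(1*\psi)(\ell)/\sqrt\ell$ for $\ell\le X$, where $C$ is absolute.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\delta=1/(2M)$ and $u(m)=h_\delta(m)/\sigma(\delta)$. For $\phi\in\cB_m$ with $m\ge1$, define
\[
\nu_w(\{\phi\})=M^{-2}u(m)^2\phi(w)^2 .
\]
Bernstein's inequality for trigonometric polynomials gives $P_m(\cos\vartheta)\ge1-m\vartheta$. Hence $u(m)\ge1/2$ for $m\le M$, which is (i).

Let $k(x,y)$ be the normalized area of $\cC(x,\delta)\cap\cC(y,\delta)$, divided by $\sigma(\delta)^2$. Then $0\le k\ll M^2$, and $k(x,y)=0$ if $d(x,y)>1/M$. Moreover
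\[
k(x,y)=\sum_{m\ge0}(2m+1)u(m)^2P_m(x\cdot y),
\]
with absolute convergence. Apply $T_\ell$ in $x$ and set $x=y=w$. Dropping the term $m=0$, which is positive, gives
\begin{equation}\label{eqn: returns}
\nu_w(\lambda(\ell))\le\frac{C'}{\sqrt\ell}\,\#\big\{\gamma\in\mathcal O:\ |\gamma|^2=\ell,\ |\gamma w\gamma^{-1}-w|\le1/M\big\}
\end{equation}
with an absolute constant $C'$.

Let $\gamma,\gamma'$ be counted in \eqref{eqn: returns}, possibly for different values of $\ell\le X$, and let $v,v'$ be their pure parts. Since $\gamma w-w\gamma=2\,v\times w$, we have $|v\times w|\le\sqrt X/(2M)$, and likewise for $v'$. Splitting $v$ into its components along and orthogonal to $w$, we get
\[
|v\times v'|\le|v|\,|w\times v'|+|v\times w|\,|v'|\le X/M<1/4 .
\]
But $4\,v\times v'\in\Z^3$, so $v\times v'=0$.

Hence all these elements lie in a single imaginary quadratic field. If one of them is not real, it generates the field, and the discriminant is at most $4X$ in absolute value. If all are real, we take $\Q(i)$. Let $\psi$ be the character of the field. The elements are algebraic integers, and the field contains at most $6\,(1*\psi)(\ell)$ integers of norm $\ell$. This proves (ii).
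\end{proof}

\section{Smoothing the Cap}

\begin{lem}\label{lem: smoothing}
Let $\cX,\cY\subset S^2$ be finite. Put $Q=\#\cX\cdot\#\cY$ and $A_m=(2m+1)\sum_{x\in\cX,\,y\in\cY}P_m(x\cdot y)$. Let $0<E\le Q$ and $R=Q/E$. Suppose that
\[
\sum_{1\le m\le M}|A_m|\le CEM^2\qquad(R^{1/6}\le M\le R^2).
\]
Then, for $0<r\le\pi/2$ and $\mu=Q\sigma(r)$,
\[
K(\cX,\cY;r)=\mu+O_C\big(E+E^{2/3}\mu^{1/3}\big).
\]
\end{lem}

\begin{proof}
Suppose first that $r\ge R^{-1/2}$. Put
\[
\delta=(R^2r)^{-1/3}\le r,\qquad\Delta=E(Rr^2)^{1/3}.
\]
Then $E\le\Delta\asymp E^{2/3}\mu^{1/3}$. Let $g_\pm(x,y)$ be the normalized area of $\cC(x,r\pm\delta)\cap\cC(y,\delta)$, divided by $\sigma(\delta)$. The triangle inequality gives $g_-\le\mathbf 1_{d(x,y)\le r}\le g_+$. Expanding in Legendre polynomials,
\[
\sum_{x\in\cX}\sum_{y\in\cY}g_\pm(x,y)=Q\sigma(r\pm\delta)+\sum_{m\ge1}\frac{h_{r\pm\delta}(m)h_\delta(m)}{\sigma(\delta)}\,A_m .
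\]
The first term is $\mu+O(Qr\delta)=\mu+O(\Delta)$. By \eqref{eqn: cap}, the coefficient of $A_m$ is
\[
\ll\min\big(r^2,\,r^{1/2}m^{-3/2}\big)\,\min\big(1,(m\delta)^{-3/2}\big).
\]

The terms $m\le R^{1/6}$ contribute $\ll_Cr^2ER^{1/3}\ll\Delta$. Summing over dyadic $M$, the terms $R^{1/6}<m\le R^2$ contribute
\[
\ll_CEr^{1/2}\sum_{M}M^{1/2}\min\big(1,(M\delta)^{-3/2}\big)\ll E(r/\delta)^{1/2}=\Delta .
\]
For $m>R^2$ we use $|A_m|\le(2m+1)Q$. These terms contribute $\ll Qr^{1/2}\delta^{-3/2}R^{-2}=Er\ll\Delta$. This proves the lemma for $r\ge R^{-1/2}$.

If $r<R^{-1/2}$, then $\mu\ll E$. By the case just proved, $K(\cX,\cY;r)\le K(\cX,\cY;R^{-1/2})\ll_CE$, so the lemma holds in this range too.
\end{proof}

\end{document}
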